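\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\IA}{\mathbb{A}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sto}{Sto}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ver}{Vert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
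\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Stokes decompositions in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boalch proved that a Stokes filtered local system on a curve is split by a unique Stokes grading. This is extended to normal crossing divisors in any dimension, with exponents that may be ramified and need not be good. Uniqueness always holds, and the irregular classes for which existence holds are determined exactly. They include all good classes, and all classes along a smooth divisor. It follows that the corresponding moduli stacks are quotients of affine schemes by general linear groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
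Near a pole of a connection on a curve, the solutions are filtered by their rates of growth. Away from finitely many singular directions they are also graded, by summation of formal solutions. The main theorem of \cite{Bo} characterises these gradings topologically: each Stokes filtered local system on a curve has exactly one \emph{Stokes grading} that splits it. This is the link between the Stokes filtrations and the presentations of wild character varieties as affine quotients.

Stokes filtrations are available in every dimension \cite{MoS,Sa}. The gradings have stayed behind, as is pointed out in \cite[\S13]{Bo}. Three things change beyond curves. The circles of directions become tori, in which the singular directions form walls that cross. Exponents that differ along one component of the divisor may coincide along another. Finally there are turning points, where differences of exponents cease to be monomials times units; these are usually excluded by assuming that the exponents are \emph{good}.

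The purpose of this article is to prove the splitting theorem in all dimensions, and to find the exact hypothesis that it needs. This turns out to be much weaker than goodness.

\subsection{}
Let $X$ be a complex manifold, $D\subset X$ a normal crossing divisor, and $\partial$ the boundary of the real oriented blow-up $\wh X$ of $X$ along $D$. The fibre $T_p\subset\partial$ over $p\in D$ is a real torus. An \emph{irregular class} $I$ is given locally by any finite collection of ramified meromorphic functions with poles on $D$, taken modulo bounded functions.

For $x\in\partial$ and distinct $a,b\in I_x$, write $a<_xb$ if $e^{a-b}$ is bounded near $x$. Write $a\prec_xb$ if this stays true after multiplying $a-b$ by any number with positive real part. These are the \emph{Stokes arrows}, and they lie over the \emph{singular locus} $\IA\subset\partial$. A Stokes grading of a local system $V\to\wh X$ is a grading by $I$ over $\partial\setminus\IA$ whose discontinuities near each point $x$ are controlled by the arrows at $x$ (Defn.~\ref{def:sg}). On curves this is the notion of \cite{Bo}.

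Lift the region $\{a<b\}\subset T_p$ to the universal cover of $T_p$, which is an affine space. Some of its components may be \emph{slabs}, that is, open regions between two parallel hyperplanes. Say that $I$ is \emph{aligned at $p$} if, for all $a,b$, each such slab contains a point at which $a\prec b$. Say that $I$ is \emph{aligned} if this holds for all $p\in D$.

\begin{thm}[Splitting]\label{thm:main}
Let $I$ be an irregular class on $(X,D)$, and consider local systems of modules over any ring $k$.

\textup{1)} A Stokes filtered local system indexed by $I$ is split by at most one Stokes grading. Morphisms preserve these gradings whenever they exist.

\textup{2)} If $I$ is aligned then every Stokes filtered local system indexed by $I$ is split by a Stokes grading. Thus Stokes graded and Stokes filtered local systems form equivalent categories.

\textup{3)} If $I$ is not aligned at $p$, and $k\ne0$, then over some neighbourhood of $p$ there is a Stokes filtered local system indexed by $I$, free of finite rank, that is not split by any Stokes grading.
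\end{thm}

Alignment is read off from Newton polyhedra (\S\ref{ss:aligned}). It holds
\begin{itemize}
\item for all good classes;
\item for all classes if $D$ is smooth, whatever the turning points;
\item for classes of external tensor products on products of curves, which are seldom good.
\end{itemize}
It can only fail when a difference of exponents is dominated by a positive and a negative power of one monomial. The simplest such failure is $I=\{0,\ z_2/z_1+iz_1/z_2\}$.

The first case already covers all algebraic connections. Indeed an algebraic flat connection on a smooth quasi-projective variety has good formal structure on a suitable normal crossing compactification \cite{Ke,MoW}. Moreover the meromorphic flat bundles with good formal structure and exponents in a good class $I$ are equivalent to the Stokes filtered local systems of finite dimensional complex vector spaces indexed by $I$ \cite[Thm.~4.11]{MoS}. By Thm.~\ref{thm:main} they are therefore classified by Stokes graded local systems.

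Two further consequences are proved in \S\ref{sn:wcv}. The Stokes gradings commute with pullback, so they restrict on every curve to those of \cite{Bo}. Secondly, if $X$ is compact and connected and $I$ is aligned, then the Stokes filtered local systems are the modules over one finitely presented ring. This gives affine wild character varieties in every dimension.

\subsection{Summary of the proof}
The proof in \cite{Bo} composes splittings level by level. Without goodness the differences of exponents have no levels, so another argument is needed.

1) Each difference $a-b$ is given a \emph{height} function, built from the vertices of its Newton polyhedron. Heights do not decrease under composition, and their superlevel sets have convex components. Looking at a matrix entry of least height gives uniqueness.

2) For existence on a torus $T_p$, start from any piecewise constant splitting and move its discontinuities uphill, a little at a time. Each move is possible because an annulus retracts onto its outer part. In the end the discontinuities are either removed or trapped on the walls. Alignment is used once, to ensure that each slab has a wall in which to trap them.

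3) The gradings on different tori are compared by factorising their jumps on nearby circles.

\subsection{Further background}
On curves the existence of the gradings goes back to Malgrange's one level splittings \cite{Ma} and to Loday-Richaud's reduction of cocycles to Stokes cocycles \cite{LR}; see \cite{Bo} for the history. Hohl--Jakob \cite{HJ} extended the equivalence of \cite{Bo} to reductive structure groups, again on curves. Principal bundles will not be considered here.

For good classes in higher dimensions, the closest results are the splittings of one level structures over polyhedra, due to Mochizuki \cite[Prop.~3.16]{MoS} and generalised by Porta--Teyssier \cite{PT}. The latter show that the Stokes filtered local systems form an Artin stack, and Lampetti \cite{La} constructs good moduli spaces. Teyssier \cite{Te} studies moduli of Stokes torsors, and Corr\^ea \cite{Co} describes such torsors by \v Cech groupoids. At turning points where eigenvalues coalesce, the vanishing of Stokes multipliers was studied by Cotti--Dubrovin--Guzzetti \cite{CDG} and Sabbah \cite{SaD}. I do not know of an earlier version of Thm.~\ref{thm:main} in dimension greater than one, even for good classes.

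Two ideas used below are borrowed. The factorisation of jumps in \S\ref{sn:global} is the basic step of \cite{LR}. The correction of a system of walls order by order in a nilpotent filtration is familiar from the scattering diagrams of Kontsevich--Soibelman \cite{KS}.

\subsection{Layout of the article}
After some linear algebra in \S\ref{sn:lin}, the Newton polyhedra and heights are set up in \S\ref{sn:irr}. The two kinds of local system are defined in \S\ref{sn:sls}. The core is \S\ref{sn:torus}, which treats a single torus. Thm.~\ref{thm:main} is completed in \S\ref{sn:global}, and \S\ref{sn:wcv} contains the applications.

\section{Linear algebra}\label{sn:lin}

Let $I$ be a finite set and let $\Ga$ be an $I$-grading $V=\bigoplus_I\Ga(a)$ of a $k$-module. A map $g$ between graded modules has \emph{entries} $g_{ab}$, from the piece indexed by $b$ to the piece indexed by $a$. A map of sets $I\to J$ \emph{induces} a $J$-grading, by summing the pieces over each fibre.

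For a strict partial order $R\subset I\times I$ put
$$\gn(R,\Ga)=\bigoplus_{(a,b)\in R}\Hom(\Ga(b),\Ga(a)),\qquad G(R,\Ga)=1+\gn(R,\Ga).$$
Then $\gn(R,\Ga)$ is a nilpotent ring and $G(R,\Ga)$ is a group. The group is unchanged if $\Ga$ is replaced by $g\Ga$ with $g\in G(R,\Ga)$. The set of such gradings $g\Ga$ is the \emph{$R$-orbit} of $\Ga$.

Given a partial order on $I$, the grading $\Ga$ \emph{splits} a family of submodules $F(a)$ if $F(a)=\bigoplus_{b\le a}\Ga(b)$ for all $a$. Then $\Ga(a)$ maps isomorphically onto $F(a)/\sum_{b<a}F(b)$. Comparing these isomorphisms shows that $G(<,\Ga)$ acts simply transitively on the splittings of $F$.

\begin{lem}\label{lem:lin}
\textup{1)} Let $e_c$ $(c\in J)$ be the projectors of a $J$-grading induced by $\Ga$, and $e'_c$ those of another $J$-grading $\Ga'$. Then $\Ga'$ is induced by a member of the $R$-orbit of $\Ga$ if and only if $e'_c-e_c\in\gn(R,\Ga)$ for all $c$.

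\textup{2)} If $R=R_1\sqcup\dots\sqcup R_m$, then any $g\in G(R,\Ga)$ is a product $g_1\cdots g_m$, where $g_i-1$ only has entries in $R_i$.
\end{lem}
\begin{proof}
Write $\gn=\gn(R,\Ga)$.

1) If $g\in1+\gn$ then $ge_cg^{-1}-e_c\in\gn$. Conversely $g=\sum e'_ce_c$ lies in $1+\gn$ and satisfies $ge_c=e'_cg$.

2) Let $\gn_h\subset\gn$ be the sum over the pairs joined by a chain of $h$ relations in $R$. Then $\gn\gn_h+\gn_h\gn\subset\gn_{h+1}$, and $\gn_h=0$ for large $h$. Suppose $g-g_1\cdots g_m\in\gn_h$, as is the case for $h=1$ and $g_i=1$. Adding to each $g_i$ the entries of this error that lie in $R_i$ gives an error in $\gn_{h+1}$.
\end{proof}

\section{Irregular classes and associated polyhedral data}\label{sn:irr}

\subsection{Exponents}
Choose coordinates centred at $p\in D$ with $D=\{z_1\cdots z_l=0\}$. Then $\wh X$ has coordinates $r_j=|z_j|\ge0$ and $\theta_j=\arg z_j$ for $j\le l$, together with $z_{l+1},\dots,z_n$.

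An \emph{exponent} at $x\in T_p$ is a branch near $x$ of an element of
$$\IC\{z_1^{1/e},\dots,z_l^{1/e},z_{l+1},\dots,z_n\}[1/z_1\cdots z_l]$$
for some $e\geq1$, modulo bounded functions. It is zero exactly when no negative powers occur. The exponents form a sheaf on $\wh X$, independent of coordinates, which is zero off $\partial$.

An \emph{irregular class} $I$ is a subsheaf of sets which, over a neighbourhood of each $p\in D$, consists of all the branches of finitely many such series. Multiplicities are not fixed, and are allowed to be zero. For $y$ near $x$ there is a surjection $I_x\to I_y$, which is bijective if $x,y$ lie in the same torus. The class is \emph{good} if each nonzero difference of two elements of $I_x$ can be written as a unit times a monomial in $z_1^{-1/e},\dots,z_l^{-1/e}$.

For exponents $a,b$ at $x$ define
\begin{align*}
a\le_xb\quad&\Longleftrightarrow\quad\re(a-b)\text{ is bounded above near }x,\\
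a\prec_xb\quad&\Longleftrightarrow\quad a\ne b\text{ and }e^{i\alpha}(a-b)\le_x0\text{ for all }|\alpha|<\pi/2.
\end{align*}
Lemma \ref{lem:regions} will show that $\le_x$ is antisymmetric. So $<_x$ and $\prec_x$ are strict partial orders, and the first extends the second. A relation $a\le_xb$ persists at nearby points, but an arrow need not. The \emph{singular locus} $\IA\subset\partial$ is the set of $x$ for which $I_x$ contains an arrow. It need not be closed.

\subsection{Newton polyhedra}
For the rest of this section fix $p$, and let $E=\IR^l$ be the universal cover of $T_p$. On $E$ the class $I$ is a constant finite set. Replacing $z_j$ by $z_j^e$ for $j\le l$ only rescales $E$, so assume that all the powers are integers. The word \emph{periodic} will refer to the lattice $2\pi\IZ^l$.

The \emph{Newton polyhedron} $N(\ph)$ of an exponent $\ph=\sum c_mz^m$ is the convex hull of
$$\bigl(\{m\mid c_m\ne0\}\cup\{0\}\bigr)+\IR^n_{\ge0}.$$
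Let $\Ver(\ph)$ be its finite set of nonzero vertices. These lie outside $\IR_{\geq0}^n$, so their coefficients are well defined and nonzero. The set $\Ver(\ph)$ is empty only if $\ph=0$.

Call $v\in\IR^n_{>0}$ \emph{polar} for $\ph$ if the minimum $\nu$ of $v\cdot m$ on $N(\ph)$ is negative. In that case put $\ph_v=\sum_{v\cdot m=\nu}c_mz^m$. This is a nonconstant Laurent polynomial, supported on the convex hull of some elements of $\Ver(\ph)$. Each term $c_mz^m$ with $m\in\Ver(\ph)$ is one of the $\ph_v$.

\begin{lem}\label{lem:faces}
One has $\ph\le_\theta0$ if and only if $\re\ph_v(\zeta)<0$ for all polar $v$ and all $\zeta\in(\IC^*)^n$ with $\arg\zeta_j=\theta_j$ for $j\le l$.
\end{lem}
\begin{proof}
Along any arc $z_j=s^{v_j}(\zeta_j+o(1))$, $s\to0^+$, one has $\ph=s^\nu(\ph_v(\zeta)+o(1))$ if $v$ is polar. If $v$ is not polar then $\ph$ is bounded along the arc.

If $\ph\le_\theta0$, it follows that $\re\ph_v(\zeta)\le0$ whenever the arguments of $\zeta$ are close to $\theta$. Since $\ph_v$ is an open map, the inequality is strict.

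Suppose instead that $\re\ph$ is not bounded above near $\theta$. Introduce a real variable $u$, and consider the set where $u>0$, $u\re\ph=1$ and all the $z_j$ are nonzero. It is semianalytic in the coordinates of $\wh X\times\IR$, and $(\theta,0)$ is in its closure. By the curve selection lemma \cite{Lo}, a point in the closure of a semianalytic set is the origin of a real analytic arc in that set. This gives an arc as above, with $\arg\zeta_j=\theta_j$, along which $\re\ph\to+\infty$. Then $v$ is polar and $\re\ph_v(\zeta)\ge0$.
\end{proof}

The first half of this proof only needs $e^\ph$ to have moderate growth. So $\le_x$ is the usual dominance order.

For $\ph\ne0$ let $U_\ph=\{\theta\in E\mid\ph\le_\theta0\}$. If $\Ver(\ph)\subset\IZ^l\times0$, put
$$\beta^\ph_m(\theta)=-\re(c_me^{im\cdot\theta}),\qquad w_\ph=\prod_{m\in\Ver(\ph)}\beta_m^\ph,$$
and define
\begin{align*}
W_\ph&=\{\theta\mid\beta^\ph_m(\theta)>0\text{ for all }m\in\Ver(\ph)\},\\
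Y_\ph&=\{\theta\mid c_me^{im\cdot\theta}\in\IR_{<0}\text{ for all }m\in\Ver(\ph)\}.
\end{align*}
Otherwise put $W_\ph=Y_\ph=\varnothing$. The \emph{rank} of $\ph$ is the dimension of the span $M_\ph$ of $\Ver(\ph)$. When $W_\ph\neq\varnothing$, let $L_\ph\subset E$ be the orthogonal complement of $M_\ph$. Since $\log\cos$ is strictly concave, the following is clear.

\medskip\noindent
$(*)$\ \ \emph{Each component of $W_\ph$ is convex, invariant under $L_\ph$, and bounded modulo $L_\ph$. On it $w_\ph$ tends to $0$ at the boundary, and $\log w_\ph$ is strictly concave modulo $L_\ph$. If the component meets $Y_\ph$, then it does so in one translate of $L_\ph$, and $w_\ph$ attains its maximum there.}
\medskip

\begin{lem}\label{lem:regions}
Let $\ph\ne0$.

\textup{1)} $U_\ph\subset W_\ph$, and $\{\theta\mid\ph\prec_\theta0\}\subset Y_\ph$.

\textup{2)} Both inclusions are equalities if $\ph$ has rank one.

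\textup{3)} $U_\ph$ is the interior of its closure, and its components are convex.
\end{lem}
\begin{proof}
1) Apply Lemma \ref{lem:faces} to the vertex terms of $\ph$ and of $e^{i\alpha}\ph$. A vertex term that involves some $z_j$ with $j>l$ takes all arguments, and so forces $U_\ph=\varnothing$.

2) Since $0\in N(\ph)$, the set $\Ver(\ph)$ has either one element, or two elements on opposite sides of $0$. A polar $v$ cannot be negative on both. So each $\ph_v$ is a vertex term, and Lemma \ref{lem:faces} applies.

3) If $\theta$ is interior to $\ov{U}_\ph$, then $\re\ph_v\le0$ for all arguments near $\theta$, and the inequality is strict as before. Next let $B$ be a component of $U_\ph$. By 1), each $\ph_v$ only involves $z_1,\dots,z_l$. If $\re c\ge0$, then $1/(\ph_v(e^{\xi})-c)$ is holomorphic on the tube $\IR^l+iB$. Bochner's theorem \cite[Thm.~2.5.10]{Ho} says that a holomorphic function on a connected open tube extends to its convex hull. Hence $\ph_v(e^\xi)\ne c$ on the convex hull. By Lemma \ref{lem:faces} the convex hull of $B$ lies in $U_\ph$, and so equals $B$.
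\end{proof}

In particular the preimage of $\IA$ in $E$ lies in a periodic, locally finite union of hyperplanes. Thus $T_p\setminus\IA$ is dense in $T_p$.

\subsection{Aligned classes}\label{ss:aligned}
By $(*)$ and Lemma \ref{lem:regions}, the components of $U_\ph$ are slabs if $\ph$ has rank one, and are never slabs otherwise. So $I$ is aligned at $p$ if and only if
\begin{equation}\label{eq:aligned}
\text{for each difference $\ph=a-b$ of rank one, every component of $W_\ph$ meets $Y_\ph$.}
\end{equation}
This is automatic if $\Ver(\ph)$ has one element. Thus only differences with exactly two nonzero vertices, on opposite sides of $0$, impose a condition. The condition is that whenever a slab of decay of one vertex term meets a slab of decay of the other, their middle hyperplanes coincide.

Such a pair of vertices cannot occur if $\Ver(\ph)\subset\IR_{\le0}^n$. This covers good classes, and sums of exponents in separate variables. Nor can such a pair lie in $\IZ^l\times0$ if $l=1$. This covers all classes along a smooth divisor.

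\subsection{Heights}
Multiplying all the exponents by a positive constant changes none of the relations. So assume that all the vertex coefficients of all the differences have modulus at most $1$. Then $0<w_\ph\le\beta_m^\ph\le1$ on $W_\ph$.

List the Newton polyhedra of the nonzero differences as $N_1,\dots,N_t$, in such a way that $N_i\subset N_j$ implies $i\le j$. If $N(\ph)=N_j$, the \emph{height} of $\ph$ at $\theta\in W_\ph$ is
$$h_\ph(\theta)=j+w_\ph(\theta)\in(j,j+1].$$

For $N=N_j$, let $K_N$ be the vector space of exponents supported on the complement in $N$ of its nonzero vertices. If $N(\ph)=N$, the \emph{type} of $\ph$ is the coset $\tau=\ph+K_N$. All its members have the same vertex terms, so $W_\tau,Y_\tau,L_\tau,w_\tau$ are well defined.

\begin{lem}\label{lem:height}
Let $\ph=a-b$ and $\psi=b-c$, or vice versa, and let $\chi=\ph+\psi$. Suppose $\theta\in W_\ph\cap W_\psi$.

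\textup{1)} $N(\chi)$ is the convex hull of $N(\ph)\cup N(\psi)$, and $\theta\in W_\chi$. If $\theta\in Y_\ph\cap Y_\psi$ then $\theta\in Y_\chi$.

\textup{2)} $\chi\in K_N$ if and only if both $\ph,\psi\in K_N$.

\textup{3)} If $N(\chi)=N(\ph)=N$, then either $\psi\in K_N$, or $w_\chi\ge w_\ph+w_\ph w_\psi$ at $\theta$.

\textup{4)} $h_\chi(\theta)\ge h_\ph(\theta)$, with equality only if $\chi$ and $\ph$ have the same type.
\end{lem}
\begin{proof}
Let $m$ be a nonzero vertex of the convex hull. For each of $\ph,\psi$, either $m$ is a vertex of its polyhedron, or $m$ lies outside its polyhedron; in the second case set $\beta_m=0$. The first case occurs at least once. So the coefficient of $z^m$ in $\chi$ is nonzero, and
\begin{equation}\label{eq:add}
\beta^\chi_m(\theta)=\beta^\ph_m(\theta)+\beta^\psi_m(\theta)>0.
\end{equation}
This gives 1). It also gives 2), because $\chi\in K_N$ means that $N(\chi)$ lies in $N$ and contains no nonzero vertex of $N$.

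In 3), if $\psi\notin K_N$ then some vertex $m$ of $N$ is in $\Ver(\psi)$. Expanding the product of the terms \eqref{eq:add} gives
$$w_\chi\ge w_\ph+\beta^\psi_m\prod_{m'\ne m}\beta_{m'}^\ph\ge w_\ph+w_\psi w_\ph.$$
Finally 4) follows from 1) and 3).
\end{proof}

\section{Stokes filtered and Stokes graded local systems}\label{sn:sls}

Let $V\to\wh X$ be a local system of $k$-modules. Nearby fibres are identified by parallel transport. So an $I_x$-grading of $V_x$ induces an $I_y$-grading of $V_y$ for $y$ near $x$.

\begin{defn}
A \emph{Stokes filtration} $F$ of $V$ consists of submodules $F_x(a)\subset V_x$, for $x\in\partial$ and $a\in I_x$, such that:

\textbf{SF)} For each $x$ there is an $I_x$-grading of $V_x$ that induces a splitting of $F_y$, with respect to $\le_y$, for all $y$ near $x$.
\end{defn}

For good classes this is the usual definition \cite{MoS,Sa}. Since the relations $a\le_xb$ persist, there is a neighbourhood of $x$ on which \emph{every} splitting of $F_x$ induces splittings.

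\begin{defn}\label{def:sg}
A \emph{Stokes grading} $\Ga$ of $V$ consists of an $I_y$-grading $\Ga_y$ of $V_y$, for each $y\in\partial\setminus\IA$, such that:

\textbf{SG)} For each $x\in\partial$ there is a $\prec_x$-orbit $\cG_x$ of $I_x$-gradings of $V_x$ such that, for all $y\notin\IA$ near $x$, the grading $\Ga_y$ is induced by a member of $\cG_x$.

It \emph{splits} $F$ if $\Ga_y$ splits $F_y$ for all $y\in\partial\setminus\IA$.
\end{defn}

For $x\notin\IA$ the axiom says that $\Ga_x$ induces all the nearby gradings. On a curve, for $x\in\IA$, it says that the gradings on the two sides of $x$ differ by an element of the Stokes group. So it combines the two axioms of \cite[\S7]{Bo}. Morphisms are maps of local systems that preserve the filtrations, respectively the gradings.

The orbit $\cG_x$ is determined by $\Ga$, since it contains $\Ga_y$ for all $y\notin\IA$ near $x$ in the same torus. The same remark, applied at $y$ in place of $x$, shows that
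\begin{equation}\label{eq:semi}
\text{for every $y\in\partial$ near $x$, some member of $\cG_y$ is induced by a member of $\cG_x$.}
\end{equation}

\begin{lem}\label{lem:assoc}
A Stokes grading $\Ga$ splits exactly one Stokes filtration $F$, and the members of $\cG_x$ split $F_x$ for every $x\in\partial$.
\end{lem}
\begin{proof}
As $<_x$ extends $\prec_x$, the members of $\cG_x$ all split the same filtration $F_x$. Likewise, for $y$ near $x$, the gradings that they induce all split the same filtration of $V_y$. By \eqref{eq:semi} this is $F_y$, so SF) holds.

For uniqueness, let $F$ be any Stokes filtration. If $b\le_ya$ for a dense set of $y$ near $x$ in its torus, then $b\le_xa$ by Lemma \ref{lem:regions}\,3). Using a local splitting, it follows that $F_x(a)=\bigcap F_y(a)$, where $y\notin\IA$ runs over a small neighbourhood of $x$ in its torus.
\end{proof}

\subsection{Simple example}
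Take $D=\{z_1z_2=0\}\subset\IC^2$ and
$$a=1/z_1+1/z_2,\qquad b=1/z_1,\qquad c=0.$$
This class is aligned but not good. On $T_0$ there is an arrow $b\prec c$ along the circle $\theta_1=\pi$, and an arrow $a\prec b$ along $\theta_2=\pi$. The arrow $a\prec c$ only occurs where these circles cross. A Stokes grading thus jumps by some $1+S_{bc}$ across the first circle, and by some $1+S_{ab}$ across the second. Going around the crossing shows that $S_{ab}S_{bc}=0$. By Thm.~\ref{thm:main}, every Stokes filtration of this class has such a description.

\section{Canonical splittings on a torus}\label{sn:torus}

\subsection{Stokes sections}
Fix a Stokes filtered local system and a point $p\in D$, and use the notation of \S\ref{sn:irr}. On $E$ the local system $V$ is constant. The local splittings identify the associated graded modules of $F_\theta$ at nearby points, independently of the splitting chosen. So these form a constant graded module $V^0=\bigoplus_IV^0(a)$. Define groups
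$$\Sto_\theta\subset\La_\theta\subset\La'_\theta$$
of automorphisms of $V^0$, as the groups $G(R,V^0)$ for the three orders
$$a\prec_\theta b,\qquad a<_\theta b,\qquad\theta\in W_{a-b}.$$
The last of these is transitive by Lemma \ref{lem:height}.

The splittings of $F_\theta$ correspond to the elements of a $\La_\theta$-orbit $P_\theta\subset\Iso(V^0,V)$, and $P_\theta\subset P_{\theta'}$ for $\theta'$ near $\theta$. Put $P'_\theta=P_\theta\La'_\theta$.

A \emph{step function} is a function $C\mapsto\si_C$ on the chambers of a locally finite arrangement of affine hyperplanes in $E$. The arrangement may be refined at will. A chamber $C$ is \emph{adjacent} to $\theta$ if $\theta\in\ov C$, and the \emph{values at $\theta$} are the values on the adjacent chambers.

\begin{defn}
A \emph{Stokes section} is a step function $\si$ whose values at each $\theta\in E$ lie in $P_\theta$, and lie in a single orbit of $\Sto_\theta$. A \emph{weak Stokes section} is defined in the same way, with $P'_\theta$ in place of $P_\theta$.
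\end{defn}

A weak Stokes section does not jump outside the sets $Y_{a-b}$. So it is constant on the chambers of a periodic arrangement, which can be taken to have bounded chambers. By Lemma \ref{lem:assoc}, a Stokes grading that splits $F$ gives a Stokes section.

\subsection{Uniqueness and full faithfulness}

\begin{prop}\label{prop:rigid}
Let $\si,\si'$ be weak Stokes sections of two Stokes filtered local systems $V,V'$ indexed by $I$. Let $f:V\to V'$ be a linear map on $E$, and put $g_C=\si_C'^{-1}f\si_C$. Suppose that for $a\ne b$ the entry $(g_C)_{ab}$ vanishes unless $\ov C\subset W_{a-b}$. Then every $g_C$ is diagonal.
\end{prop}
\begin{proof}
Use a periodic arrangement with bounded chambers, and suppose that some off-diagonal entry is nonzero. Among all $C$, $\theta\in\ov C$ and $a\ne b$ with $(g_C)_{ab}\ne0$, choose one for which $h_{a-b}(\theta)$ is least. This is possible, as $\ov C$ is compact and there are finitely many chambers up to translation. Let $\tau$ be the type of $a-b$. Then $\theta\notin Y_\tau$, since otherwise $w_\tau$ would be constant on $C$, by $(*)$.

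Let $C'$ be another chamber adjacent to $\theta$. Then $g_C=s'g_{C'}s$, with $s,s'$ in the Stokes groups at $\theta$. So some product $s'_{aa'}(g_{C'})_{a'b'}s_{b'b}$ is nonzero. Here $a'\ne b'$, since otherwise $a\prec_\theta b$ and $\theta\in Y_\tau$. By Lemma \ref{lem:height}\,4) and minimality, $a'-b'$ has type $\tau$.

Thus every chamber adjacent to $\theta$ carries a nonzero entry of type $\tau$. By minimality again, $w_\tau$ has a local minimum at $\theta$. This contradicts $(*)$.
\end{proof}

\begin{cor}\label{cor:unique}
There is at most one weak Stokes section, and Thm.~\ref{thm:main}\,\textup{1)} holds.
\end{cor}
\begin{proof}
For two weak Stokes sections of $V$ take $f=1$. Then $g_C\in\La'_\theta$ for $\theta\in\ov C$, and $g_C$ is diagonal, so $g_C=1$. For a morphism $f$ and two Stokes sections, the off-diagonal entries of $g_C$ vanish unless $\ov C\subset U_{a-b}$. So $f$ preserves the gradings on the chambers, and hence at all points of $T_p\setminus\IA$.
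\end{proof}

In particular a (weak) Stokes section is equivariant under the deck transformations of $E\to T_p$.

\subsection{Existence}
The following device will be used twice. Let $O\subset E$ be open and let $G$ be a group. Suppose elements $c(C,C')\in G$ are given for chambers adjacent to a common point of $O$, and that
$$c(C,C')\,c(C',C'')=c(C,C'')$$
for any three chambers adjacent to a common point of $O$. A \emph{primitive} of $c$ on an open subset of $O$ is a locally constant $G$-valued function $f$ on the complement of the hyperplanes in that subset, such that near each point $f(\xi)^{-1}f(\xi')=c(C,C')$ for $\xi\in C$ and $\xi'\in C'$. A germ of a primitive is determined by its value on one adjacent chamber, and this value is arbitrary. So the germs of primitives form a covering space of $O$.

\begin{prop}\label{prop:weak}
If $I$ is aligned at $p$ then there is a weak Stokes section.
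\end{prop}
\begin{proof}
We may assume that $I$ has more than one element.

\emph{Step 1: the statement to be iterated.}
Let $q\geq1$ bound the number of nonzero vertices of each $N_j$. For a small $\eps\in(0,1)$, to be chosen in Step 2, put
$$\eps_j=\eps^{q^j},\qquad\eta=\eps_t^2.$$
Say that a pair $(a,b)$ with $N(a-b)=N_j$ is \emph{retained} at $\theta$ if $\theta\in W_{a-b}$ and $w_{a-b}(\theta)>\eps_j$.

This relation is transitive. If a sum has the same polyhedron as one of its summands, use Lemma \ref{lem:height}\,3). Otherwise, if the sum has polyhedron $N_j$, both summands have earlier polyhedra. Then each factor \eqref{eq:add} exceeds $\eps_{j-1}$, so that their product exceeds $\eps_{j-1}^q=\eps_j$.

For $\eps_j\le\la\le1$, let $\gm_\theta(j,\la)\subset\End(V^0)$ consist of the elements that only have entries at retained pairs $(a,b)$ such that
$$\theta\in Y_{a-b}\qquad\text{or}\qquad h_{a-b}(\theta)>j+\la.$$
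It is closed under multiplication, by Lemma \ref{lem:height}. Consider the statement
\begin{quote}
$S(j,\la)$: there is a step function $\si$ whose values at each $\theta$ lie in $P'_\theta$, and lie in a single orbit of $1+\gm_\theta(j,\la)$.
\end{quote}
Note that $S(j,1)$ is the same as $S(j+1,\eps_{j+1})$. We will prove $S(1,\eps_1)$, and show that $S(j,\la)$ implies $S(j,\min(1,\la+\eta/2))$. This gives $S(t,1)$ after finitely many steps.

\emph{Step 2: the start.}
Since $T_p$ is compact, there is $\delta>0$ such that $F$ has a splitting over each ball of radius $2\delta$ in $E$. Take chambers of diameter less than $\delta$, and let $\si_C$ be a splitting over the $\delta$-neighbourhood of $\ov C$. If $C,C'$ are adjacent to $\theta$, then an off-diagonal entry $(\si_C^{-1}\si_{C'})_{ab}$ vanishes unless the $\delta$-ball about $\theta$ lies in $W_{a-b}$. At such points $w_{a-b}$ has a positive lower bound, by periodicity. Choose $\eps$ below all these bounds. Then $S(1,\eps_1)$ holds.

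\emph{Step 3: linearising the jumps.}
Suppose $\si$ satisfies $S(j,\la)$ with $\la<1$. Write $N=N_j$ and $\gm_\theta=\gm_\theta(j,\la)$. For $g\in\End(V^0)$, let $g_0$ be the sum of its entries with $a-b\in K_N$. For a type $\tau$ with polyhedron $N$, let $g_\tau$ be the sum of its entries with $a-b\in\tau$.

By Lemma \ref{lem:height}\,2), the map $g\mapsto g_0$ is a homomorphism on each $\La'_\theta$. It takes values in the group $H$ of automorphisms of $V^0$ that preserve the grading by cosets of $K_N$. Since $E$ is simply connected, taking a primitive gives a step function $\rho$, with values in $H$, such that
$$(\si_C^{-1}\si_{C'})_0=\rho_C^{-1}\rho_{C'}$$
whenever $C,C'$ are adjacent to a common point.

Now fix $\tau$, and a component $W$ of $W_\tau$ such that the set
$$B=\{\theta\in W\mid w_\tau(\theta)>\la\}$$
is not empty. Put
$$Z=\{\theta\in W\mid w_\tau(\theta)\ge\la+\eta\ \text{ or }\ \theta\in Y_\tau\}.$$
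By $(*)$, the set $B$ is open and convex, with closure in $W$. The set $Z$ is a closed convex subset of $B$, possibly empty. Both are invariant under $L_\tau$. We claim that
\begin{equation}\label{eq:leibniz}
(gg')_\tau=g_\tau g'_0+g_0g'_\tau\qquad\text{for }\theta\in W\setminus Z\text{ and }g,g'\in1+\gm_\theta.
\end{equation}
Any further term would come from two pairs occurring in $\gm_\theta$, whose differences $\ph,\psi$ are not in $K_N$ and have sum in $\tau$. Since $\theta\notin Y_\tau$, one of them, say $\ph$, has $\theta\notin Y_\ph$, and so has height greater than $j+\la$. As $N(\ph)\subset N$, this means that $N(\ph)=N$ and $w_\ph(\theta)>\la$. Then Lemma \ref{lem:height}\,3) gives $w_\tau(\theta)>\la+\eta$, contradicting $\theta\notin Z$. This proves \eqref{eq:leibniz}.

It follows from \eqref{eq:leibniz} that
$$c(C,C')=\rho_C\,(\si_C^{-1}\si_{C'})_\tau\,\rho_{C'}^{-1}$$
is a cocycle on $W\setminus Z$, with values in the additive group of endomorphisms that only have entries of type $\tau$. By the definition of $\gm_\theta$, it vanishes for chambers adjacent to a point of $W\setminus B$. So the function $0$ gives a section, over $W\setminus B$, of the covering space of primitives.

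This section extends over $W\setminus Z$. Indeed, work modulo $L_\tau$. If $Z\ne\varnothing$, then moving radially away from a point of $Z$ gives a deformation retraction of $W\setminus Z$ onto $W\setminus B$. If $Z=\varnothing$, then $W$ does not meet $Y_\tau$, so \emph{by alignment} \eqref{eq:aligned} the rank of $\tau$ is at least two. In that case $W$ is simply connected and $W\setminus B$ is connected, which again suffices. We obtain a primitive $f_W$ of $c$ on $W\setminus Z$ that vanishes near $W\setminus B$.

\emph{Step 4: moving the jumps.}
Refine the arrangement so that, for each $\tau$, no chamber meets $Y_\tau$, and each chamber that meets $\{w_\tau\ge\la+\eta\}\subset W_\tau$ has its closure in $\{w_\tau>\la+\eta/2\}\subset W_\tau$. The second condition holds once the chambers are uniformly small, by periodicity.

If a chamber $C$ meets $W$ but not $Z$, then $f_W$ is constant on the convex set $C\cap W$. Call this constant $f_W(C)$, and put $f_W(C)=0$ for all other chambers. If $f_W(C)\ne0$ then $\ov C\subset B$, since otherwise $\ov C$ would meet $W\setminus B$. Define
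$$u_C=-\rho_C^{-1}\Bigl(\sum_{\tau,W}f_W(C)\Bigr)\rho_C,\qquad\wt\si_C=\si_C(1+u_C).$$
The sum is finite. One has $(u_C)_0=0$, and $u_C\in\gm_\theta$ for all $\theta\in\ov C$. So $\wt\si$ also satisfies $S(j,\la)$.

It remains to show that the jumps of $\wt\si$ have no entries of type $\tau$ at a point $\theta\in W_\tau\setminus Y_\tau$ with $\la<w_\tau(\theta)\le\la+\eta/2$. Let $W$ be the component containing $\theta$. Chambers $C,C'$ adjacent to $\theta$ do not meet $Z$, and $f_W(C')-f_W(C)=c(C,C')$. Put $g=\si_C^{-1}\si_{C'}$. Then \eqref{eq:leibniz} gives
\begin{align*}
(\wt\si_C^{-1}\wt\si_{C'})_\tau&=-(u_C)_\tau\,g_0+g_\tau+g_0\,(u_{C'})_\tau\\
&=\rho_C^{-1}\bigl(f_W(C)+c(C,C')-f_W(C')\bigr)\rho_{C'}=0.
\end{align*}
This completes the inductive step.

\emph{Step 5: the end.}
Let $\si$ satisfy $S(t,1)$. Its jumps at $\theta$ only have entries at pairs with $\theta\in Y_{a-b}$. Any two chambers adjacent to $\theta$ are joined by a sequence of chambers in which consecutive ones share a facet whose closure contains $\theta$. Choose a general point $\theta'$ of such a facet, close to $\theta$. If $\theta'\in Y_{a-b}$, then $a-b$ has rank one, because the codimension of $Y_{a-b}$ is the rank. Also $\theta\in Y_{a-b}$, because this set is closed. Hence $a\prec_\theta b$, by Lemma \ref{lem:regions}\,2). So the jump across each of these facets is in $\Sto_\theta$, and $\si$ is a weak Stokes section.
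\end{proof}

\subsection{Removing the word ``weak''}
So far only the vertex terms have been used. The other terms are handled by convexity.

\begin{prop}\label{prop:strong}
A weak Stokes section is a Stokes section.
\end{prop}
\begin{proof}
For $\theta\in E$ choose $\Phi\in P_\theta$ and an adjacent chamber $C$, and put $g=\Phi^{-1}\si_C\in\La'_\theta$. Call a nonzero off-diagonal entry $g_{ab}$ \emph{bad} at $\theta$ if $\theta\notin U_{a-b}$. Let $\mu(\theta)$ be the least height of a bad entry, or $\infty$ if there are none. We must show that $\mu=\infty$ everywhere.

Other choices replace $g$ by $sgs'$ with $s,s'\in\La_\theta$. A bad entry of $sgs'$ arises from a nonzero product $s_{aa'}g_{a'b'}s'_{b'b}$. Here $g_{a'b'}$ is bad, since $\le_\theta$ is transitive, and its height is no greater, by Lemma \ref{lem:height}\,4). By symmetry $\mu$ is independent of the choices.

The same $g$ computes $\mu$ at all points near $\theta$, because the values of $\si$ at $\theta$ lie in one orbit of $\Sto_\theta\subset\La_\theta$, and $\La_\theta\subset\La_{\theta'}$ for $\theta'$ near $\theta$. As the sets $U_{a-b}$ are open, $\mu$ is lower semicontinuous. It is also periodic, since $\si$ is equivariant. So if $\mu$ is ever finite, it attains its minimum, at a point $\theta$ and an entry with difference $\ph$, say. Then $\theta\in W_\ph\setminus U_\ph$, and by minimality $U_\ph$ contains every $\theta'$ near $\theta$ with $w_\ph(\theta')<w_\ph(\theta)$.

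By Lemma \ref{lem:regions}\,2), the rank of $\ph$ is at least two. In a plane through $\theta$ parallel to $M_\ph$, take a small closed semicircle centred at $\theta$, on the side where the differential of $w_\ph$ at $\theta$ is nonpositive. By strict concavity of $\log w_\ph$, one has $w_\ph<w_\ph(\theta)$ on this semicircle. So it lies in one component of $U_\ph$. That component is convex, by Lemma \ref{lem:regions}\,3), and therefore contains $\theta$. This is a contradiction.
\end{proof}

\section{Canonical splittings on the whole boundary}\label{sn:global}

Suppose $I$ is aligned, and let $(V,F)$ be a Stokes filtered local system. By \S\ref{sn:torus} there is a unique Stokes section over each torus. Its values at $x\in\partial$ determine a $\prec_x$-orbit $\cG_x$ of splittings of $F_x$. For $y\notin\IA$ this orbit consists of one grading $\Ga_y$. To prove Thm.~\ref{thm:main}\,2) it remains to check SG), which compares different tori.

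\subsection{Nearby circles}
Call $p'\in D$ \emph{ordinary} if $D$ is smooth at $p'$ and $I$ is good there. The ordinary points are open and dense in $D$, since locally one only removes the crossings and the zeros of finitely many leading coefficients.

\begin{lem}\label{lem:circle}
Let $x\in\partial$. If $y\notin\IA$ is close enough to $x$ and lies over an ordinary point, then $\Ga_y$ is induced by a member of $\cG_x$.
\end{lem}
\begin{proof}
Let $x\in T_p$, and choose coordinates at $p$. It is enough to treat the points $y$ over one component $\{z_j=0\}$ of $D$. Let $\ell\subset T_p$ be the circle through $x$ on which only $\theta_j$ varies. Choose at least two points $x_i$ on $\ell$, in cyclic order, with $x_0=x$. They should include all points where $\ell$ crosses transversally a hyperplane of the arrangement of the Stokes section.

Each closed arc $[x_i,x_{i+1}]$ then lifts into the closure of a chamber. This gives a constant grading $\Ga^i$ along the arc, which lies in $\cG_{x'}$ at each of its points $x'$. At $x_i$ one has
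$$\Ga^i=g_i\Ga^{i-1},\qquad g_i\in G(\prec_{x_i},\Ga^{i-1}).$$

Let $O_i\subset\partial$ be an open neighbourhood of $x_i$ on which all members of $\cG_{x_i}$ induce splittings of $F$. Choose disjoint open arcs $J_i\subset\ell$ centred at $x_i$, with closures in $O_i$. Take them shorter than $2\pi/\kappa$, where $\kappa$ bounds the pole orders of all the differences along $z_j=0$.

The circle $\ell'$ of directions containing $y$ is obtained from $\ell$ by slightly changing the coordinates other than $\theta_j$. Use $\theta_j$ to identify $\ell'$ with $\ell$. If $y$ is close enough to $x$, then $y\in J_0$, each $J_i\subset\ell'$ lies in $O_i$, and each $\Ga^i$ induces a splitting of $F$ on the arc $[x_i,x_{i+1}]$ of $\ell'$.

Let $a\prec_{x_i}b$, and fix a small $\alpha>0$. The relations $e^{\pm i(\pi/2-\alpha)}(a-b)\le0$ hold at $x_i$. So they hold at the centre of $J_i\subset\ell'$, if $y$ is close enough to $x$. Hence either $a=b$ on this arc, or the leading term of $a-b$ has argument within $\alpha$ of $\pi$ at its centre. This argument turns at constant speed, equal to the pole order. So if $\alpha$ is small enough, in the second case there is exactly one $d\in J_i$ with $a\prec_db$ on $\ell'$.

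Let $d_1<\dots<d_m$ be the directions in $J_i$ that arise. Partition the arrows at $x_i$ into sets $R_1,\dots,R_m$ accordingly, together with the set $R_0$ of those that become equalities. By Lemma \ref{lem:lin}\,2),
$$g_i=s_1\cdots s_m\,s_0,$$
where $s_r-1$ only has entries in $R_r$. On the part of $J_i\subset\ell'$ between $d_r$ and $d_{r+1}$, use the grading induced by $s_1\cdots s_r\Ga^{i-1}\in\cG_{x_i}$. Before $d_1$ use that induced by $\Ga^{i-1}$, and after $d_m$ that induced by $s_1\cdots s_m\Ga^{i-1}$. The last of these is also induced by $\Ga^i$, since $s_0$ preserves the grading induced by $\Ga^{i-1}$.

All these gradings split $F$. The jump at $d_r$ is $s_r$ conjugated by $s_1\cdots s_{r-1}$, and so lies in the Stokes group at $d_r$ of the preceding grading. Together with the $\Ga^i$ between the arcs $J_i$, they therefore define a Stokes section over $\ell'$. By Cor.~\ref{cor:unique} it is the one that defines $\Ga_y$. Since $y\in J_0$, the lemma follows.
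\end{proof}

\subsection{Completing the proof of existence}
Now let $y\notin\IA$ be any point of the interior of the neighbourhood of $x$ given by Lemma \ref{lem:circle}. For each local component $D_j$ of $D$ through the image of $y$, choose $y_j\notin\IA$ very close to $y$, over an ordinary point of $D_j$. Applying the lemma at $y$ shows that $\Ga_y$ induces $\Ga_{y_j}$. Applying it at $x$ shows that $\Ga_{y_j}$ is induced by a member of $\cG_x$.

An exponent with no pole along any $D_j$ is zero. So the map $I_y\to\prod_jI_{y_j}$ is injective, and each projector of $\Ga_y$ is a product of projectors of the gradings $\Ga_{y_j}$.

Fix $\Ga\in\cG_x$. By Lemma \ref{lem:lin}\,1), each projector of $\Ga_{y_j}$ is congruent, modulo $\gn(\prec_x,\Ga)$, to the corresponding projector induced by $\Ga$. Such congruences can be multiplied, so the same is true for $\Ga_y$. By Lemma \ref{lem:lin}\,1) again, $\Ga_y$ is induced by a member of $\cG_x$. Thus SG) holds. The equivalence of categories follows from Lemma \ref{lem:assoc} and Cor.~\ref{cor:unique}. This proves Thm.~\ref{thm:main}\,2). \hfill$\square$

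\subsection{Classes that are not aligned}
Suppose that $B\subset E$ is a slab which is a component of $U_{a-b}$ and contains no point where $a\prec b$. First suppose that $I$ is unramified. Choose a hyperplane $H\subset B$. Its lattice translates form a locally finite family of parallel hyperplanes in $U_{a-b}$. Only $H$ lies in $B$, because a translation that preserves $B$ also preserves $H$.

Let $V^0$ have pieces $V^0(a)=V^0(b)=k$, and no others. Let $S\neq1$ be the elementary unipotent matrix with its entry at $(a,b)$. Glue copies of $V^0$ by $S$ across each of these hyperplanes, in a fixed transverse direction. This is periodic, and so defines a local system $V$ on $T_p$, and hence over a neighbourhood of $p$. The relation $a\le b$ holds on a neighbourhood in $\partial$ of the image of $H$. So near $T_p$ the gradings on the two sides split the same filtration, and they define a Stokes filtration $F$ of $V$.

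On the two boundary hyperplanes of $B$ the exponents $a,b$ are incomparable. There $F$ has only one splitting, and the two splittings differ by $S$. On the other hand the Stokes groups are trivial on $B$. So a Stokes section would be constant on $B$, and its value would split $F$ on $\ov B$. Hence there is no Stokes section, and no Stokes grading.

If $I$ is ramified, make this construction on a ramified cover and take the direct image. On $E$ the direct image has $(V,F)$ as a direct summand. By Prop.~\ref{prop:rigid}, a Stokes section of the direct image would intertwine the projection onto $V$ with its associated graded. It would therefore restrict to a Stokes section of $V$, which is impossible. This proves Thm.~\ref{thm:main}\,3). \hfill$\square$

\medskip
For example let $a-b=z_2/z_1+iz_1/z_2$, and put $\omega=\theta_2-\theta_1$. Then $B$ is the slab $\pi<\omega<3\pi/2$. The wall coming from $z_1=0$ is $\omega=\pi$, while the wall coming from $z_2=0$ is $\omega=3\pi/2$. The same Stokes multiplier would have to sit on both.

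\section{Pullbacks and wild character varieties}\label{sn:wcv}

\subsection{Pullbacks}
Let $f:X'\to X$ be holomorphic, and let $D'\subset X'$ be a normal crossing divisor containing $f^{-1}(D)$. Then $f$ lifts to a map $\wh f$ of the real blow-ups. The class $I$ pulls back to a class $I'$, in which some exponents may become equal. Stokes filtrations pull back, by pulling back their local splittings. Off $\partial$ all gradings are understood to be trivial.

\begin{prop}
A Stokes grading that splits $(V,F)$ induces a Stokes grading that splits its pullback.
\end{prop}
\begin{proof}
Let $x=\wh f(x')$. An arrow at $x$ pulls back to an arrow or to an equality at $x'$. Factorising accordingly, by Lemma \ref{lem:lin}\,2), shows that the members of $\cG_x$ induce gradings in a single $\prec_{x'}$-orbit $\cG_{x'}$. These split the pulled back filtration. At a nonsingular point $y'$ this orbit is a single grading. If $y'$ is near $x'$, then by \eqref{eq:semi} that grading is induced by a member of $\cG_{x'}$.
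\end{proof}

Taking $X'$ to be a curve shows that the Stokes gradings of \cite{Bo}, on all the curves in $X$ that meet $D$ without lying in it, come from the one Stokes grading on $\partial$.

\subsection{Wild character varieties}

\begin{thm}\label{thm:ring}
Suppose that $X$ is compact and connected and that $I$ is aligned. Choose $o\in\wh X$. There is a finitely presented ring $\cA$ such that, for every ring $k$, the functor $V\mapsto V_o$ lifts to an equivalence from the Stokes filtered local systems of $k$-modules indexed by $I$ to the $k\otimes_\IZ\cA$-modules.
\end{thm}
\begin{proof}
Cover $\wh X$ by finitely many relatively compact charts. In each, the loci where two exponents are equal, or are related by an arrow, are given by first order formulae in restricted analytic functions. So they are definable in the o-minimal structure $\IR_{\rm an}$. A compact definable space has a finite triangulation compatible with finitely many definable subsets \cite[Chs.~8, 10]{vdD}. Thus $\wh X$ has a finite triangulation such that $\partial$ and $\IA$ are unions of open simplices, and $I$ and its arrows are constant along each open simplex.

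A local system amounts to a module $V_s$ for each simplex $s$, with compatible isomorphisms $V_s\to V_{s'}$ whenever $s$ is a face of $s'$. A Stokes grading is constant along each open simplex $s\subset\partial\setminus\IA$. So it is given by a complete set of orthogonal idempotents $e_s(a)\in\End(V_s)$, $a\in I_s$, for each such $s$.

For each simplex $s\subset\partial$ choose a simplex $s^*\subset\partial\setminus\IA$, having $s$ as a face, such that $I_s\to I_{s^*}$ is bijective. This is possible because $T_p\setminus\IA$ is dense in each $T_p$. The orbit $\cG_x$ at $x\in s$ must be that of the grading on $s^*$. By Lemma \ref{lem:lin}\,1), the axiom SG) along $s$ is then equivalent to the following relations in $\End(V_s)$:
$$e_{s^*}(a)\Bigl(e_{s'}(c)-\sum_{a'\mapsto c}e_{s^*}(a')\Bigr)e_{s^*}(b)=0\qquad\text{unless }a\prec_sb.$$
Here $s'\subset\partial\setminus\IA$ runs over the simplices having $s$ as a face, $c\in I_{s'}$, and $a,a',b\in I_s$.

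Use a maximal tree in the graph of face relations to identify each $V_s$ with $V_o$. What remains is a finite list of operators on $V_o$: the other isomorphisms, their inverses, and the idempotents. They are subject to finitely many polynomial relations with integer coefficients. Let $\cA$ be the ring so presented. Then the $k\otimes\cA$-modules are the Stokes graded local systems, and Thm.~\ref{thm:main} applies.
\end{proof}

\begin{cor}
Under the same hypotheses, the Stokes filtered local systems of rank $r$ over commutative rings, equipped with a basis of $V_o$, are parameterised by the affine scheme
$$\cR_r=\Hom(\cA,\mathrm{Mat}_r),$$
which is of finite type over $\IZ$. Their moduli stack is $[\cR_r/\GL_r]$. Over $\IC$, the points of the affine quotient $\operatorname{Spec}\IC[\cR_r]^{\GL_r}$ are the isomorphism classes of semisimple objects, and its ring of functions is generated by the traces of elements of $\cA$.
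\end{cor}
\begin{proof}
The first two statements are immediate from Thm.~\ref{thm:ring}. For the representations of any finitely generated complex algebra, the closed orbits are those of the semisimple modules \cite{Ar}, and the invariant functions are generated by traces \cite{Pr}.
\end{proof}

These quotients are the wild character varieties of $(X,D,I)$. The elements of $\cA$ are combinations of words in parallel transports and projectors of the Stokes grading. Their traces are the analogues, in any dimension, of the wild Wilson loops of \cite[\S13]{Bo}.

\end{document}
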